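\documentclass[12pt,a4paper,fleqn]{article}
\usepackage[DIV12]{typearea}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newcommand{\stau}{{\widetilde\tau}}
\newcommand{\sel}{{\widetilde e}}
\newcommand{\gev}{\:\text{GeV}}
\newcommand{\tev}{\:\text{TeV}}
\newcommand{\s}{\:\text{s}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\MP}{M_\mathrm{P}}
\newcommand{\RPV}{\mathrm{RPV}}

\begin{document}

\begin{center}
{\Large\bf A note on the exponential depletion of\\[2mm] long-lived stau NLSPs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
BBN severely restricts the abundance of long-lived staus, and the lowest thermal
yields found in the MSSM are about $2\cdot10^{-16}$. We show that staus are depleted
exponentially if a slightly heavier selectron mixes with the charged Higgs boson
through a tiny $R$ parity violating soft term. For a $1\tev$ stau the yield can fall
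below $10^{-19}$, far under the $s$-wave unitarity limit, while the stau lives longer
than $10^5\s$ and decays mostly into the gravitino.
\end{abstract}

\section{Introduction}

If the gravitino is the lightest supersymmetric particle (LSP), it is a good
candidate for dark matter, but a very elusive one. The best chance to identify it
arises if the next-to-lightest supersymmetric particle (NLSP) is a stau, which could be
stopped in a detector and observed to decay \cite{Buchmuller:2004rq,Hamaguchi:2004df}.
For a stau of mass $m$, the partial lifetime of this decay is
\begin{equation}\label{eq:tau32}
 \tau_{3/2}~=~\frac{48\pi\MP^2\,m_{3/2}^2}{m^5\,(1-m_{3/2}^2/m^2)^4}
 ~=~\frac{5.9\cdot10^3\s}{(1-m_{3/2}^2/m^2)^4}
 \left(\frac{m_{3/2}}{100\gev}\right)^2\left(\frac{1\tev}{m}\right)^5,
\end{equation}
with $\MP=2.435\cdot10^{18}\gev$. Unless the gravitino is light, relic staus are
therefore present during big bang nucleosynthesis (BBN), where they catalyze the
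production of $^6$Li and $^9$Be \cite{Pospelov:2006sc,Pospelov:2008ta}. For lifetimes of
$10^5\s$ or more, their yield $Y=n/s$ has to be some three orders of magnitude below
the typical thermal value.

A number of remedies are known. The staus can be diluted by entropy from a new sector
\cite{Buchmuller:2006tt}. They can also be made to decay early by breaking $R$ parity
\cite{Buchmuller:2007ui}, but then the decay into the gravitino is lost. Ratz,
Schmidt-Hoberg and Winkler \cite{Ratz:2008qh} found a solution within the minimal
supersymmetric standard model (MSSM): for strong left-right mixing and
$m\lesssim250\gev$, annihilation into Higgs bosons gives $Y\lesssim10^{-15}$. Pradler and
Steffen \cite{Pradler:2008qc} found the same effect, as well as resonant annihilation
through the heavy Higgs boson. Since then, the vacuum stability limits on the mixing
have been sharpened \cite{Endo:2010ya,Hisano:2010re}, and the LHC has excluded long-lived
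staus up to $0.5\dots0.7\tev$, depending on their composition
\cite{CMS:2024,ATLAS:2025}. The survey of Heisig, Kersten, Panes and Robens
\cite{Heisig:2013rya}, which imposes vacuum stability and the first LHC results, finds
$Y<10^{-14}$ only on a heavy Higgs resonance. Its lowest allowed yield is
$2\cdot10^{-16}$, and we know of no lower one under such constraints. There is little
room left in this direction, since unitarity limits $s$-wave annihilation to
$Y\gtrsim10^{-17}$ at $m=1\tev$.

In this note we show that much smaller yields are possible with the field content of
the MSSM, a standard thermal history and a stau that still decays into the gravitino.
After freeze-out, scattering on leptons keeps turning staus into selectrons. If the
selectrons are unstable, the slepton number falls exponentially. For $m=1\tev$ and
$m_{3/2}=400\gev$ we obtain $Y<3\cdot10^{-20}$, with a stau lifetime of at least
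$1.6\cdot10^5\s$ and a gravitino branching ratio of at least $86\,\%$.

Depleting a relic through an unstable partner is an idea from dark matter model
building \cite{Bandyopadhyay:2011qm,Dror:2016rxc,Kim:2019udq}, where conversion
processes have also been studied in \cite{DAgnolo:2017dbv,Garny:2017rxs}. Closest to us
are Kim and Kuflik \cite{Kim:2019udq}. They point out that the relic then decays through
the off-shell partner, and they protect it by a long chain of new states. The MSSM has
no such chain. Our main observation is that its charged Higgs boson can do the same
job. It is a narrow resonance, so it can make real selectrons decay while leaving
virtual ones almost unaffected. This lengthens the stau lifetime by five orders of
magnitude. Unlike \cite{Ratz:2008qh,Pradler:2008qc,Heisig:2013rya}, we have to give up
exact $R$ parity. We also need a mass coincidence at the per mille level and very
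accurate conservation of tau number.

We proceed as follows. Section~\ref{sec:conversion} contains the selectron width and
the conversion rates, and Section~\ref{sec:lifetime} the induced stau decays. In
Section~\ref{sec:primordial} we derive an upper bound on the yield. Explicit parameter
points are given in Section~\ref{sec:scenarios}, and their collider signatures in
Section~\ref{sec:LHC}.

\section{Conversion into unstable selectrons}
\label{sec:conversion}

We take the three right-handed sleptons to be the lightest superpartners apart from the
gravitino. The stau has mass $m$, the selectron and the smuon have mass $m+\Delta$, and
left-right mixing is negligible. We have in mind $\Delta\sim1\gev$, which is the
order of the splitting that the tau Yukawa coupling generates from universal soft masses
at moderate $\tan\beta$. The slepton masses are assumed to conserve flavor. We work at
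leading order in the couplings, in $\Delta/m$ and in $T/m$.

\subsection{Mixing of the selectron with the charged Higgs boson}

The only source of $R$ parity violation (RPV) is taken to be
\begin{equation}\label{eq:C}
 \mathscr{L}_\RPV~=~-C\;\sel_\mathrm{R}^{\,*}\,H_u^\dagger H_d+\text{h.c.}
 ~\supset~-C\,v\;\sel_\mathrm{R}^{\,*}\,H^-+\text{h.c.}\;,
\end{equation}
where $v=174\gev$. This is one of the non-standard soft terms listed in
\cite{Hambye:2000zs,Jack:2004dv}. It conserves tau and muon number, and it mixes the
selectron with the physical charged Higgs boson but not with the Goldstone boson.

The absorptive part of the $H^\pm$ self-energy is
\begin{equation}\label{eq:Sigma}
 \Sigma(q^2)~=~\frac{q^2}{16\pi v^2}\left[3\left(m_t^2\cot^2\beta+m_b^2\tan^2\beta\right)
 \left(1-\frac{m_t^2}{q^2}\right)^2+m_\tau^2\tan^2\beta\right],
\end{equation}
where the first term is absent below the top threshold. The width
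$\Gamma_H=\Sigma(m_{H^\pm}^2)/m_{H^\pm}$ is small at intermediate $\tan\beta$. With the
running masses $m_t=150\gev$ and $m_b=2.4\gev$ in the couplings, one finds
$\Gamma_H\simeq1.6\gev$ for $m_{H^\pm}=1\tev$ and $\tan\beta=6$.

At second order in $C$, the selectron self-energy acquires the absorptive part
\begin{equation}\label{eq:ImPi}
 \operatorname{Im}\Pi(q^2)~=~C^2v^2\,\rho(q^2)\;,\qquad
 \rho(q^2)~=~\frac{\Sigma(q^2)}{(m_{H^\pm}^2-q^2)^2+\Sigma(q^2)^2}\;.
\end{equation}
We are interested in a charged Higgs boson with $m_{H^\pm}\ge m$ which is nearly
degenerate with the selectron. The selectron then decays, mainly into $\bar t\,b$, at the
rate
\begin{equation}\label{eq:Gammae}
 \Gamma_\sel~=~\frac{C^2v^2\,\Gamma_H}{m^2\,\omega^2}\;,\qquad
 \omega^2~\equiv~4\,(m_{H^\pm}-m_\sel)^2+\Gamma_H^2~\ll~m^2\;.
\end{equation}
We will need $C\sim10^{-7}\gev$. Hence $Cv\ll m\,\Gamma_H$, and the expansion in $C$ holds
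even on resonance.

\subsection{Conversion rates}

Bino exchange turns one slepton flavor into another, for instance in
$\stau^-\tau^+\to\sel^{\,\mp}e^\pm$. It is convenient to define
\begin{equation}\label{eq:kappa}
 F~=~\frac{M_1^2+m^2}{(M_1^2-m^2)^2}\;,\qquad
 \kappa~=~\frac{g_Y^4\,F}{4\pi^3m^2}\;,\qquad x~=~\frac{\Delta}{T}\;,
\end{equation}
where $M_1$ is the bino mass and $g_Y^2\simeq0.13$. The equilibrium weights of the three
flavors are $w_\tau=1$ and $w_e=w_\mu=\E^{-x}$. If $\gamma_{i\to j}$ is the conversion
rate per slepton, detailed balance makes $K_{ij}=w_i\,\gamma_{i\to j}$ symmetric.
Summing over all crossed channels and neglecting $m_e$ and $m_\mu$, we find in
Appendix~\ref{app}
\begin{subequations}\label{eq:K}
\begin{eqnarray}
 K_{\tau e}~=~K_{\tau\mu}&\ge&\frac{\kappa\,\Delta}{\E^x-1}
 \left[\frac{7\pi^4}{15}\,T^4-\frac{m_\tau^2}{3}\left(\pi^2T^2+\Delta^2\right)\right],
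 \label{eq:Ka}\\
 K_{e\mu}&=&\frac{7\pi^4}{15}\,\kappa\,T^5\,\E^{-x}\;.\label{eq:Kb}
\end{eqnarray}
\end{subequations}
We will use these rates only for
\begin{equation}
 T~\ge~T_0~\equiv~\max(\Delta,\,1\gev)\;.
\end{equation}
There the bracket in \eqref{eq:Ka} exceeds $34\,T^4$. Moreover $x\le1$, which implies
$(7\pi^4/15)\,(1-\E^{-x})/x>28$. All three rates thus obey
\begin{equation}\label{eq:K0}
 K_{ij}~\ge~K_0~\equiv~28\,\kappa\,T^5\,\frac{x}{\E^x-1}\;.
\end{equation}

\section{Constraints from the stau lifetime}
\label{sec:lifetime}

The interactions that remove staus from the plasma also let a stau decay in vacuum.
We denote the corresponding width by $\Gamma_\RPV=1/\tau_\RPV$. It has to be small
if the decay into the gravitino is to remain observable.

\subsection{Decays at tree level}

Since tau number is conserved, the leading process is the four-body decay
$\stau\to\tau\,e\,\sel^{\,*}$, followed by $\sel^{\,*}\to H^{\pm*}\to tb$ or
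$\tau\nu$. Its width is\footnote{We neglect the interference between identical taus. It
concerns only the $\tau\nu$ mode, which makes up $5\,\%$ of $\Gamma_H$ at $\tan\beta=6$.}
\begin{equation}\label{eq:Gamma4def}
 \Gamma_4~=~\int_0^{m^2}\frac{\D q^2}{\pi}\;\Gamma_3(q^2)\,
 \frac{\operatorname{Im}\Pi(q^2)}{(m_\sel^2-q^2)^2}\;.
\end{equation}
Here $\Gamma_3(q^2)$ is the width for the decay into a tau, an electron and a selectron
of squared mass $q^2$. According to Appendix~\ref{app},
\begin{equation}\label{eq:Gamma3}
 \Gamma_3(q^2)~=~\frac{g_Y^4}{128\pi^3m^3}\int_{q^2}^{m^2}\!\D p^2\;
 \frac{M_1^2+p^2}{(M_1^2-p^2)^2}\;\frac{(m^2-p^2)^2\,(p^2-q^2)^2}{p^4}\;.
\end{equation}
The first factor in this integrand is at most $F$. Further, $\Sigma(q^2)/q^2$ is
non-decreasing and $m_{H^\pm}\ge m$, so that
\begin{equation}
 \rho(q^2)~\le~\bar\rho(q^2)~\equiv~\frac{\Gamma_H}{m}\,\frac{q^2}{(m^2-q^2)^2}
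 \qquad\text{for}\quad q^2<m^2\;.
\end{equation}
We insert these bounds and $m_\sel\ge m$ into \eqref{eq:Gamma4def}, and eliminate $C$ by
\eqref{eq:Gammae}. With $y=p^2/m^2$ and $z=q^2/m^2$ the result is
\begin{eqnarray}
 \Gamma_4&\le&\frac{g_Y^4\,J}{128\pi^4}\;F\,\omega^2\,\Gamma_\sel\;,\label{eq:Gamma4}\\
 J&=&\int_0^1\!\D y\,\frac{(1-y)^2}{y^2}\int_0^y\!\D z\,\frac{z\,(y-z)^2}{(1-z)^4}
 ~=~\frac{\pi^2}{3}-\frac{59}{18}~\simeq~0.0121\;.\label{eq:J}
\end{eqnarray}

The vertex \eqref{eq:C} can also emit a light Higgs boson or a longitudinal gauge boson
in place of the factor $v$. For $m_h,m_W\ll m$ the two components of the light doublet
add to $\operatorname{Im}\Pi(q^2)$ the term
\begin{equation}
 \frac{2\,C^2}{16\pi^2}\int_0^{q^2}\!\D q'^2\left(1-\frac{q'^2}{q^2}\right)\rho(q'^2)
 ~\le~\frac{C^2\,q^2}{48\pi^2}\,\bar\rho(q^2)\;,
\end{equation}
where we used $\bar\rho(q'^2)\le(q'^2/q^2)\,\bar\rho(q^2)$. These five-body modes multiply
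the bound \eqref{eq:Gamma4} by at most $\eta=1+m^2/(48\pi^2v^2)$. For $m=1\tev$ one has
$\eta=1.07$ and
\begin{equation}\label{eq:GammaRPV}
 \Gamma_\RPV~\le~\frac{\eta\,J}{32\pi}\;m^2\omega^2\,\kappa\,\Gamma_\sel
 ~\simeq~1.75\cdot10^{-8}\;F\,\omega^2\,\Gamma_\sel\;.
\end{equation}
For $\omega=2\gev$ and $M_1=7\tev$, the stau width is fifteen orders of magnitude below
the selectron width.

\subsection{Comparison with a trilinear coupling}

Suppose that the selectron decayed instead through a superpotential coupling
$\lambda_{121}$. The stau would again have four-body decays \cite{Allanach:2003eb}, but now
with $\operatorname{Im}\Pi=q^2\,\Gamma_\sel/m$. In \eqref{eq:Gamma4} this replaces
$J\omega^2$ by $J_0\,m^2$, where $J_0\simeq0.0049$ is the integral \eqref{eq:J} with
$(1-z)^2$ in the denominator. At equal selectron width,
\begin{equation}
 \frac{\Gamma_4\,|_{\text{Higgs mixing}}}{\Gamma_4\,|_{\text{trilinear}}}
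 ~\simeq~2.5\,\frac{\omega^2}{m^2}~=~10^{-5}
 \left(\frac{\omega}{2\gev}\right)^2\left(\frac{1\tev}{m}\right)^2 .
\end{equation}
A lifetime of $10^6\s$ in our setting would shrink to about $10\s$. The resonance is
therefore essential.

\subsection{Quantum corrections}
\label{sec:loops}

Loops might open decays with fewer final particles. Consider first a vanishing electron
Yukawa coupling $y_e$. Then the product of $R$ parity and $(-1)^n$ is conserved, where $n$
counts right-handed electrons and selectrons. Every RPV decay of the stau must thus
produce a right-handed electron or its antiparticle. The only two-body candidate is
$\stau^-\to e_\mathrm{R}^-\,\nu_\tau$, which violates angular momentum conservation. Two-body
decays are consequently suppressed by $y_e$ to all orders.

We have estimated the remaining effects by power counting only. Running from a scale
$\Lambda$, the coupling $C$ induces slepton-Higgs bilinears proportional to $y_e$
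\cite{Jack:2004dv}. They lead to a sneutrino expectation value
$v_e\sim v\,y_e\,C A_e\ln(\Lambda/m)/(8\pi^2m_\mathrm{L}^2)$, with $m_\mathrm{L}$ the
left-handed slepton mass. The decay $\stau\to\tau\nu_e$ then proceeds with the coupling
$g_Y^2v_e/M_1$, which gives
\begin{equation}
 \frac{\Gamma_\text{2-body}}{\Gamma_4}~\sim~\frac{8\pi^3}{J}\,\frac{m}{\Gamma_H}
 \left(\frac{y_e\ln(\Lambda/m)}{8\pi^2}\,\frac{m\,A_e}{m_\mathrm{L}^2}\right)^2
 ~\lesssim~10^{-3}
\end{equation}
for $\tan\beta=6$, $\ln(\Lambda/m)\le30$ and $mA_e\lesssim m_\mathrm{L}^2$. The running also
induces a stop-sbottom-selectron term, which affects the $\sel\,tb$ vertex only at two
loops.

Three-body decays such as $\stau\to\tau eW$ and $\stau\to\nu_\tau eh$ arise at one loop.
Like the tree-level amplitude, they contain a bino propagator and a factor $C$. If all
other masses in the loop are of order $m$, we expect
\begin{equation}
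 \frac{\Gamma_\text{3-body}}{\Gamma_4}~\sim~\frac{\pi}{6J\,(16\pi^2)^2}\,\frac{m}{\Gamma_H}\,
 \max\left(g_Y^4,\;y_\tau^2\,\frac{m^2}{v^2}\right)~\sim~0.1\;,
\end{equation}
and less for heavier higgsinos and left-handed sleptons. We therefore use
\eqref{eq:GammaRPV} below. None of these estimates enters the bound on the yield.

\section{Primordial sleptons}
\label{sec:primordial}

\subsection{BBN constraints and the limit of pair annihilation}

For long lifetimes, catalysis requires $Y\lesssim2\cdot10^{-15}$
\cite{Pospelov:2008ta,Ratz:2008qh}. The decay products give further limits, which depend on
the lifetime and on the decay mode. Even for fully visible decays of a TeV relic, the
limits of \cite{Kawasaki:2017bqm} on $m\,Y$ do not go below about $10^{-15}\gev$ (see
\cite{Bianco:2026} for a recent reanalysis). A yield below $10^{-18}$ is thus safe on both
counts.

Such a yield cannot result from $s$-wave annihilation
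(cf.\ \cite{Berger:2008ti,Ratz:2008qh}). Unitarity \cite{Griest:1989wd} bounds
$\sigma v_\mathrm{rel}$ by $4\pi/(m^2v_\mathrm{rel})$ for staus of opposite charge, and by
twice this value for equal charge. Averaging over charges and velocities gives
$\langle\sigma v_\mathrm{rel}\rangle\le6\sqrt{\pi/(m^3T)}$. By the Boltzmann equation,
$1/Y$ grows by at most $c\,\langle\sigma v_\mathrm{rel}\rangle\,|\D T|$, where
$c=\pi\sqrt{8g_*/45}\,\MP\lesssim3.1\cdot10^{19}\gev$. We integrate from $T=m/35$, where the
yield is no smaller than its equilibrium value of $4\cdot10^{-16}$, and obtain
\begin{equation}\label{eq:floor}
 Y~\gtrsim~\left(2.5\cdot10^{15}+\frac{12\sqrt{\pi}\,c}{\sqrt{35}\;m}\right)^{-1}
 \simeq~9\cdot10^{-18}\qquad(\text{for }m=1\tev)\;.
\end{equation}

\subsection{Slepton relic abundance}

Let $Y_i$ be the yield of flavor $i$, summed over both charges. From now on
$Y=\sum_iY_i$, which also bounds the stau yield. We follow the evolution from
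$T_1=m/100$ down to $T_0$. Slepton production is suppressed by $\E^{-m/T}\le\E^{-100}$ in
this range and can be dropped. Coulomb scattering maintains kinetic equilibrium. In
terms of $u_i=Y_i/w_i$, the Boltzmann equations read
\begin{equation}\label{eq:Boltzmann}
 \frac{\D Y_i}{\D t}~=~\sum_{j}K_{ij}\,(u_j-u_i)-\delta_{ie}\,\Gamma_\sel\,Y_e-a_i\;,
\end{equation}
where $a_i\ge0$ collects annihilations and all other losses.

We cannot assume chemical equilibrium among the flavors, because the longest stau
lifetimes occur when conversions and selectron decays have similar rates. Instead we
bound the solution by a Poincar\'e inequality, as is common for reversible Markov chains
\cite{Diaconis:1991}. Define
\begin{equation}
 \Phi~=~\sum_iw_i\,u_i^2\;,\qquad
 D~=~\Gamma_\sel\,\E^{-x}\,u_e^2+\sum_{i<j}K_{ij}\,(u_i-u_j)^2\;.
\end{equation}
Equation \eqref{eq:Boltzmann} implies
\begin{equation}\label{eq:Phidot}
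 \frac{\D\Phi}{\D t}~=~\sum_i\left(2u_i\,\frac{\D Y_i}{\D t}-u_i^2\,\frac{\D w_i}{\D t}\right)
 ~\le~-2D+\frac{\D x}{\D t}\,\Phi\;.
\end{equation}
Next we compare $\Phi$ with $D$. Clearly $u_e^2\le D\,\E^x/\Gamma_\sel$. For the stau we write
\begin{equation}
 u_\tau~=~u_e+\tfrac23\,(u_\tau-u_e)+\tfrac13\,(u_\tau-u_\mu)+\tfrac13\,(u_\mu-u_e)\;.
\end{equation}
The Cauchy-Schwarz inequality and \eqref{eq:K0} give
$u_\tau^2\le D\,[\E^x/\Gamma_\sel+2/(3K_0)]$. The same bound holds for $u_\mu^2$. Adding the
three terms with their weights, we find for $x\le1$
\begin{equation}\label{eq:Poincare}
 \frac{\Phi}{D}~\le~\frac{2+\E^x}{\Gamma_\sel}+\frac{\sinh x}{21\,x\,\kappa\,T^5}
 ~\le~\frac{5}{\Gamma_\sel}+\frac{1}{17\,\kappa\,T^5}~\equiv~\frac{1}{\lambda(T)}\;.
\end{equation}
The guaranteed depletion rate is thus
\begin{equation}\label{eq:Tc}
 \lambda(T)~=~\frac{\Gamma_\sel/5}{1+(T_c/T)^5}\;,\qquad
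 T_c~=~\left(\frac{\Gamma_\sel}{85\,\kappa}\right)^{1/5}.
\end{equation}
It is limited by the selectron decays above $T_c$ and by the conversions below.

By \eqref{eq:Phidot} and \eqref{eq:Poincare}, $\E^{-x}\Phi$ decreases at least at the rate
$2\lambda$. At $T_1$ we use $\E^{-x}\Phi\le Y^2$. At $T_0$ we use
$Y^2\le(1+2\E^{-x})\,\Phi\le(2+\E)\,\E^{-x}\Phi$. Since $Y$ cannot grow afterwards, the yield
at BBN obeys
\begin{equation}\label{eq:Ybound}
 Y~\le~2.2\;Y(T_1)\,\exp\left(-\int\!\lambda\,\D t\right)~\le~2.2\;Y(T_1)\,\E^{-N}\;.
\end{equation}
For the last step, note that entropy conservation gives $\D t\ge|\D T|/(HT)$, and that
$H\le\pi T^2/\MP$ as long as $g_*\le90$. Hence we may take
\begin{equation}\label{eq:N}
 N~=~\frac{\Gamma_\sel\,\MP}{5\pi\,T_c^2}\;I\;,\qquad
 I~=~\int_{T_c/T_1}^{T_c/T_0}\frac{\xi\,\D\xi}{1+\xi^5}\;.
\end{equation}

The initial value is set by ordinary freeze-out. For a right-handed stau of $1\tev$ and a
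decoupled bino, the final yield would be $2.24\cdot10^{-12}$, and three degenerate flavors
triple this number \cite{Heisig:2013rya}. At $T_1$ the annihilation is not yet complete,
which gives a factor $(1-T_1/T_f)^{-1}\simeq4/3$ for a freeze-out temperature
$T_f\simeq m/25$. Therefore $Y(T_1)\lesssim10^{-11}$.

\subsection{Yield versus lifetime}

Equations \eqref{eq:Tc} and \eqref{eq:N} allow us to trade the free parameters $C$ and $M_1$
for $N$ and $T_c$. They give $\kappa\,\Gamma_\sel=5\pi^2N^2/(17\,I^2\MP^2\,T_c)$, so that
\eqref{eq:GammaRPV} becomes
\begin{equation}\label{eq:tradeoff}
 \tau_\RPV~\ge~\frac{544}{5\pi\,\eta\,J}\;\frac{I^2\,\MP^2\,T_c}{N^2\,m^2\,\omega^2}\;.
\end{equation}
Take $m=1\tev$ and $\Delta\le1\gev$. Then $I=0.402$ at $T_c=1\gev$ and $I=0.534$ at
$T_c=5\gev$, with a single maximum in between. For $T_c$ in this range we arrive at our
main result,
\begin{equation}\label{eq:main}
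 Y~\lesssim~2.2\cdot10^{-11}\;\E^{-N}\;,\qquad
 \tau_\RPV~\gtrsim~\frac{4\cdot10^{8}\s}{N^2}\,
 \left(\frac{T_c}{1\gev}\right)\left(\frac{2\gev}{\omega}\right)^2 .
\end{equation}
The yield falls exponentially with $N$, whereas the lifetime falls only as $1/N^2$.
For $N=12$ the yield is below the minimum of \cite{Heisig:2013rya}, and for $N=15$ it is
below the unitarity limit \eqref{eq:floor}. In both cases $\tau_\RPV$ exceeds $10^6\s$ for
$\omega=2\gev$.

\section{Scenarios with very low $\boldsymbol{Y}$}
\label{sec:scenarios}

Besides the near degeneracy of the right-handed sleptons, the mechanism has two
requirements.
\begin{description}
\item[Condition 1:] The charged Higgs boson is narrow and lies within a few GeV of the
selectron. A larger detuning is possible, but shortens $\tau_\RPV$ as $1/\omega^2$.
\item[Condition 2:] The stau has no direct RPV decay. A stau-selectron mixing angle
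$\theta$ would induce a width of order $\theta^2\,\Gamma_\sel$, so $\tau_\RPV\sim10^6\s$
requires $\theta\lesssim4\cdot10^{-8}$. Likewise, RPV Yukawa couplings of the stau have to
be below about $10^{-16}$.
\end{description}
The second condition is a strong assumption about the origin of flavor and of
supersymmetry breaking. The flavor part is protected by tau number, and the dimensionful
coupling $C$ does not renormalize Yukawa couplings. We do not, however, offer a high
scale model that leads to this pattern.

\subsection{Three parameter points}

We choose $m=1\tev$, $\Delta=1\gev$, $\tan\beta=6$ and $m_{H^\pm}=m_\sel+0.6\gev$, which gives
$\omega\simeq2\gev$. The other superpartners have masses of a few TeV or more and, except for
the bino, do not enter at leading order. Table~\ref{tab:points} lists the values of
\eqref{eq:GammaRPV}, \eqref{eq:Ybound} and \eqref{eq:N} for three bino masses.

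\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||l||c|c|c||}
\hline
 & A & B & C\\ \hline
$M_1$ [TeV] & $3$ & $7$ & $80$\\
$\Gamma_\sel$ [GeV] & $2.8\cdot10^{-16}$ & $3.5\cdot10^{-16}$ & $5.5\cdot10^{-15}$\\ \hline
$C$ [GeV] & $1.5\cdot10^{-7}$ & $1.7\cdot10^{-7}$ & $6.7\cdot10^{-7}$\\
$\kappa$ [GeV$^{-4}$] & $2.13\cdot10^{-17}$ & $2.96\cdot10^{-18}$ & $2.13\cdot10^{-20}$\\
$T_c$ [GeV] & $0.689$ & $1.07$ & $4.97$\\
$I$ & $0.225$ & $0.434$ & $0.535$\\
$N$ & $20.6$ & $20.6$ & $18.5$\\ \hline
upper bound on $Y$ & $3\cdot10^{-20}$ & $3\cdot10^{-20}$ & $3\cdot10^{-19}$\\
lower bound on $\tau_\RPV$ [s] & $2\cdot10^{5}$ & $1.2\cdot10^{6}$ & $1\cdot10^{7}$\\
$m_{3/2}^\text{max}$ [GeV] & $400$ & $590$ & $750$\\ \hline
\end{tabular}
\caption{Parameter points with $m=1\tev$. The first two rows are the input. For
$m_{3/2}\le m_{3/2}^\text{max}$, more than half of the staus decay into gravitinos.}
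\label{tab:points}
\end{table}

All three points satisfy the BBN constraints for any gravitino mass below $m$. At points
A and B the yield is almost four orders of magnitude below the minimum of
\cite{Heisig:2013rya}, and a factor of $300$ below the unitarity limit. The example quoted in
the introduction is point B with $m_{3/2}=400\gev$, where $\tau_{3/2}=1.9\cdot10^5\s$.
Point C reaches $\tau_\RPV\ge10^7\s$, but its heavy bino requires a tuning of the slepton
masses. Our bounds do not extend to much longer lifetimes.

\subsection{Further remarks}

No large trilinear coupling is involved, so the charge breaking minima that limit the
Higgs channel of \cite{Ratz:2008qh} do not arise.

The gravitino is now unstable, but remains a good dark matter candidate. Its width into
an electron and a selectron of squared mass $q^2$ is
$m_{3/2}^3\,(1-q^2/m_{3/2}^2)^4/(384\pi\MP^2)$ (cf.\ \cite{Moroi:1995fs}). Using this in place
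of $\Gamma_3$ in \eqref{eq:Gamma4def} gives
\begin{equation}
 \Gamma_{\widetilde G}~\le~\frac{C^2v^2\,\Gamma_H\,m_{3/2}^7}{768\pi^2\,\MP^2\,m^9}\;,
\end{equation}
which corresponds to a lifetime above $10^{30}\s$ at all three points.

An existing baryon asymmetry is not erased. At $T\sim m$ the rate of lepton number
violation is at most of order $C^2/m$, which is below $10^{-3}H$. Since no significant
entropy is released either, baryogenesis and thermal gravitino production proceed as they
do with exact $R$ parity. As usual, a high reheating temperature calls for light gauginos,
which favors point A.

\section{Signatures at the LHC}
\label{sec:LHC}

For $\Delta<m_\tau$, both the stau and the smuon cross the detector as heavy charged
tracks. A mass of $1\tev$ is well above the present limits \cite{CMS:2024,ATLAS:2025}. The
selectron has a decay length of $0.7\,$m, $0.6\,$m and $4\,$cm at points A, B and C. It
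would appear as a highly ionizing track that ends in a displaced top-bottom pair. Its
decay length measures $\Gamma_\sel$, which together with $M_1$ determines $N$. Direct
slepton production is small at this mass, so such a measurement would probably have to
rely on cascade decays or on a future collider.

The Higgs sector offers an earlier test. The heavy Higgs bosons have to be degenerate
with the sleptons, and \eqref{eq:Sigma} is smallest near $\tan\beta=7.5$. Searches for
$H,A\to\tau^+\tau^-$ currently exclude $\tan\beta>8$ at $m_A=1\tev$ in the $M_h^{125}$
benchmark \cite{ATLAS:2026}. The region with the longest stau lifetimes thus lies just
below the present limit.

\section{Conclusions}

We have shown that the stau abundance can be erased long before BBN even though the stau
itself is very long-lived. A selectron that mixes with a nearly degenerate charged Higgs
boson drains the slepton number at temperatures of a few GeV, while the induced stau
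decays stay slow. The yield is bounded by $\E^{-N}$ and the lifetime by $1/N^2$, as stated
in \eqref{eq:main}. For a $1\tev$ stau this gives $Y<3\cdot10^{-20}$ with
$\tau_\RPV>10^6\s$, which no $s$-wave annihilation can achieve. The price is one $R$ parity
violating soft term, accurately conserved tau number and a per mille mass coincidence.
In return, the BBN constraints are met at stau masses allowed by the LHC, without new
fields or entropy production, and the decay into the gravitino remains the dominant mode.

\appendix
\section{Bino exchange}
\label{app}

The bino couples to each right-handed slepton with strength $\sqrt2\,g_Y$. Consider
$\stau(P)\to\tau(k)\,e(k')\,\sel(q)$ with $p=P-k$, which is the analog of the three-body slepton
decays of \cite{Ambrosanio:1997bq}. The selectron can have either charge. One amplitude
picks the mass term and the other the momentum term of the bino propagator. Summed over
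both charges and over spins,
\begin{equation}\label{eq:amp}
 |\mathcal{A}|^2~=~4g_Y^4\;
 \frac{2M_1^2\,k\!\cdot\!k'+4\,(k\!\cdot\!p)(k'\!\cdot\!p)-2p^2\,k\!\cdot\!k'}{(M_1^2-p^2)^2}\;.
\end{equation}

\paragraph{Decay in vacuum.}
Here the lepton masses are negligible. The variable $\hat s=2k\!\cdot\!k'$ ranges from $0$ to
$\hat s_\text{max}=(m^2-p^2)(p^2-q^2)/p^2$, and the numerator in \eqref{eq:amp} equals
$M_1^2\,\hat s+p^2(\hat s_\text{max}-\hat s)$. Its integral over $\hat s$ is
$(M_1^2+p^2)\,\hat s_\text{max}^2/2$. With
$\D\Gamma_3=|\mathcal{A}|^2\,\D p^2\,\D\hat s/(256\pi^3m^3)$ one obtains \eqref{eq:Gamma3}.

The inner integral in \eqref{eq:J} is
\begin{equation}
 \frac{y^3}{3\,(1-y)}+\ln(1-y)+y+\frac{y^2}{2}~=~\sum_{n\ge3}\left(\frac13-\frac1n\right)y^n\;,
\end{equation}
and integrating term by term gives
\begin{equation}
 J~=~\sum_{n\ge3}\left(\frac13-\frac1n\right)\frac{2}{(n-1)\,n\,(n+1)}
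 ~=~\frac{1}{18}-\frac{10-\pi^2}{3}\;.
\end{equation}
In the same way $J_0=\sum_{n\ge4}4(n-3)/[(n-2)(n-1)^2n^2(n+1)]\simeq0.0049$.

\paragraph{Conversion in the plasma.}
For $T\ll m$ the sleptons can be taken at rest, with $p\simeq(m,\vec0\,)$. Let $E$ be the
energy of the absorbed tau and $E'=E-\Delta$ that of the emitted electron. Negative values
describe the crossed processes. The angular average of \eqref{eq:amp} is
$8g_Y^4F\,|EE'|$. Multiplying by $2\pi/(4m^2)$ and by the phase space factors
$|\vec k|/(4\pi^2)$ and $|E'|/(4\pi^2)$, we obtain
\begin{equation}
 \gamma_{\tau\to e}~=~\kappa\int_{|E|>m_\tau}\!\!\D E\;|E|\sqrt{E^2-m_\tau^2}\;(E-\Delta)^2\,
 f(E)\,\big[1-f(E-\Delta)\big]\;,
\end{equation}
where $f(E)=1/(\E^{E/T}+1)$. We get a lower bound by replacing $|E|\sqrt{E^2-m_\tau^2}$ with
$E^2-m_\tau^2$ and integrating over all $E$, because the added region contributes
negatively. Now
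\begin{equation}
 f(E)\,\big[1-f(E-\Delta)\big]~=~\frac{1}{\E^x-1}\int_0^\Delta\!\D\epsilon\;\big[-f'(E-\epsilon)\big]\;,
\end{equation}
and $-f'$ is an even probability density with second and fourth moments $\pi^2T^2/3$ and
$7\pi^4T^4/15$. It follows that
\begin{equation}
 \gamma_{\tau\to e}~\ge~\frac{\kappa}{\E^x-1}\left[\frac{\Delta^5}{30}
 +\frac{7\pi^4}{15}\,T^4\Delta-\frac{m_\tau^2\,\Delta}{3}\left(\pi^2T^2+\Delta^2\right)\right],
\end{equation}
with equality for $m_\tau=0$. Dropping the first term gives \eqref{eq:Ka}. The limit
$m_\tau,\Delta\to0$ gives $\gamma_{e\to\mu}$, and hence \eqref{eq:Kb}.

\end{document}
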